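\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\FTBFS}{\mbox{\tt FT-BFS}}
\newcommand{\FTMBFS}{\mbox{\tt FT-MBFS}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\runin}[1]{\par\medskip\noindent{\em #1}\ }

\begin{document}
\title{Fault Tolerant BFS Structures:\\ Tight Bounds for Reinforcement and Backup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the tradeoff between reinforcement and backup in
fault-tolerant BFS structures. A $(b,r)$ \FTBFS\ structure for an $n$-vertex
graph is a subgraph with at most $r$ \emph{reinforced} edges, which never fail,
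and at most $b$ \emph{backup} edges, that preserves all distances from a source
after any single edge failure. Parter and Peleg \cite{PP15} achieved
$r=O(\epsilon^{-1}n^{1-\epsilon}\log n)$ with
$b=O(\epsilon^{-1}n^{1+\epsilon}\log n)$, and proved a lower bound of
$b=\Omega(n^2/r)$ for $r\ge\sqrt n$. We improve both bounds and make them meet.
For every fixed $\delta>0$ and every $\sqrt n\le r\le(1-\delta)n$, the
worst-case number of backup edges is
\[
\Theta\Bigl(\frac{n^2}{r}\log\frac{2r^2}{n}\Bigr).
\]
The upper bound is attained by a deterministic polynomial time algorithm, which
also works in directed graphs.

For $\sigma$ sources the known bounds are polynomially far apart. When $\sigma$
and $r$ are at most a small constant times $n$, we determine this tradeoff up to
a factor of $2^{O(\sqrt{\log 2\sigma})}$. In particular, the number of backup
edges is
$\min\{\sigma^{1/2}n^{3/2},\ \sigma^{2/3}n^{5/3}/r^{1/3},\ \sigma^2n^2/r\}\cdot n^{\pm o(1)}$.
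\end{abstract}

\section{Introduction}

\runin{Background and Motivation.}
A BFS tree connects a source to all the vertices of a network along shortest
paths, but a single link failure may destroy this property. A designer can
respond by buying additional cheap links, or by paying more for some links so
that they do not fail. With the first option alone, $\Theta(n^{3/2})$ edges are
needed in the worst case \cite{PP13}. With the second alone, the $n-1$ tree
edges suffice.

Parter and Peleg \cite{PP15} introduced the model in which the two options are
combined. Let $b_\sigma(n,r)$ be the number of backup edges needed in the worst
case for an $n$-vertex graph with $\sigma$ sources, when $r$ edges may be
reinforced (see Def.~\ref{def:main}). Their main theorem \cite[Thm.~3.1]{PP15}
gives single source structures with
\[
b=O(\epsilon^{-1}n^{1+\epsilon}\log n)\qquad\text{and}\qquad
r=O(\epsilon^{-1}n^{1-\epsilon}\log n),
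\]
so that $br=O(\epsilon^{-2}n^2\log^2n)$.\footnote{The abstract of \cite{PP15}
quotes $r=O(n^{1-\epsilon})$, while the theorem and its proof carry the
additional factor. Thm.~\ref{thm:single} implies the stronger statement too,
without the factor $\epsilon^{-1}$ in $b$.}
Their lower bound \cite[Thm.~5.1]{PP15} is $br=\Omega(n^2)$, for
$r=\Theta(n^{1-\epsilon})$ and $\epsilon\in(0,1/2)$. For $\sigma$ sources and
$r\ge\sqrt{\sigma n}$, their lower bound reads $b=\Omega(\sigma n^2/r)$
\cite[Thm.~5.4]{PP15}, and no matching construction is given. We are not aware
of a later improvement of any of these bounds.

\runin{Our Contributions.}
Our main result settles the single source tradeoff up to a constant factor.
Neither of the previous bounds is tight.

\begin{theorem}\label{thm:single}
Fix $\delta\in(0,1)$. For all sufficiently large $n$,
\[
b_1(n,r)=
\begin{cases}
\Theta(n^{3/2}) & \text{if } 0\le r\le\sqrt n,\\[2pt]
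\Theta\bigl(\frac{n^2}{r}\log\frac{2r^2}{n}\bigr) & \text{if } \sqrt n\le r\le(1-\delta)n.
\end{cases}
\]
\end{theorem}

The new part is the second line. For $r=n^{1-\epsilon}$ with a fixed
$\epsilon\in(0,1/2)$, the answer is $\Theta(n^{1+\epsilon}\log n)$. Even a budget
that covers $99\%$ of the BFS tree may leave a need for $\Theta(n\log n)$ backup
edges.

For several sources the improvement is polynomial. Define
\[
\Phi_\sigma(n,r)=\min\Bigl\{\sigma^{1/2}n^{3/2},\quad
\frac{\sigma^{2/3}n^{5/3}}{r^{1/3}},\quad
\frac{\sigma^2n^2}{r}\log\Bigl(2+\frac{r^2}{\sigma^2n}\Bigr)\Bigr\}.
\]

\begin{theorem}\label{thm:multi}
For $1\le\sigma\le n/6400$ and $1\le r\le n/80$,
\[
\Phi_\sigma(n,r)\big/2^{O(\sqrt{\log2\sigma})}\ \le\ b_\sigma(n,r)\ \le\ O(\Phi_\sigma(n,r)).
\]
If moreover $r\ge\sigma^4\sqrt n$, then $b_\sigma(n,r)=\Theta(\Phi_\sigma(n,r))$.
\end{theorem}

For example, let $\sigma=\sqrt n$ and $r=n/80$. The bounds of \cite{PP13,PP15}
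place $b_\sigma(n,r)$ between $n^{3/2}$ and $n^{7/4}$, and Thm.~\ref{thm:multi}
shows that the correct exponent is $5/3$.

\runin{Techniques and proof outline.}
The construction of \cite{PP15} classifies the ways in which the detours of
different terminals intersect. Ours chooses the reinforced edges from the shape
of the BFS tree alone. For a parameter $K$, a tree edge is reinforced if, for
some $h\ge K$, the first $h$ levels of the subtree below it have average width
above $K$. There are $O((n/K)\log(4n/K^2))$ such edges.

The main task is to protect all other edges with $O(Kn)$ backup edges. If the
subtree of a vertex $c$ has $w$ vertices at depth $i$, then a deeper descendant
of $c$ needs only $w+1$ last edges to handle \emph{all} the failures between $c$
and depth $i$. We select a family of such pairs $(c,i)$, called \emph{cells},
whose vertex sets are disjoint. We then assign cells to terminals greedily, from
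the bottom of the tree upward, and show that no cell is used more than $O(K)$
times.

The lower bound keeps two ingredients of \cite{PP13,PP15}, namely, paths of
decreasing lengths and complete bipartite graphs at their ends. The difference
is that the fault-prone edges form a binary tree whose branches shrink
geometrically. All levels of this tree are equally expensive to reinforce and
equally expensive to back up, which yields the logarithmic factor. For several
sources, we let many source-terminal pairs share the same long detours, and use
strict convexity to rule out shortcuts. The corresponding upper bound groups the
terminals into clusters and reinforces only paths to the cluster centers.

\runin{Related Works.}
Without reinforcement, the tight bound for one failure and $\sigma$ sources is
$\Theta(\sigma^{1/2}n^{3/2})$ \cite{PP13}. For two failures, Parter \cite{Par15}
proved a tight bound of $\Theta(n^{5/3})$ for one source, and Gupta and Khan
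\cite{GK17} extended the upper bound to several sources and to directed graphs.
Larger numbers of failures are studied in \cite{BGPV17}.

Several of our tools come from earlier work. The reduction to last edges
(Obs.~\ref{obs:last}) is from \cite{PP13,PP15}. Lemma~\ref{lem:length} is
implicit in the proof of \cite[Claim~4.5]{PP15}, and Lemmas~\ref{lem:cell} and
\ref{lem:sphere} are localized forms of the counting of disjoint detours in
\cite{PP13}. The proof of Lemma~\ref{lem:candidates} is the usual covering
argument for the Hardy--Littlewood maximal inequality \cite{HL30}. Clustering by
a maximal packing of balls is standard; see \cite{CCTY26} for a recent use in
distance preservers. Grouping pairs of lattice points by their sum and applying
the parallelogram law is in the spirit of Behrend \cite{Beh46} and of the
induced matchings of Alon, Moitra and Sudakov \cite{AMS12}. All the proofs below
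are self-contained.

\runin{Discussion.}
For one source, the only budgets not covered here are $r=(1-o(1))n$. For several
sources, we leave open the subpolynomial gap in Thm.~\ref{thm:multi} and the
case of budgets above $n/80$. We do not address the tradeoff under two or more
failures.

\section{Preliminaries and Notation}

Unless stated otherwise, $G=(V,E)$ is a connected, unweighted and undirected
graph on $n$ vertices. Logarithms are to base $2$ unless a base is shown. The
length of a path $P$ is $|P|$, its subpath from $x$ to $y$ is $P[x,y]$, and
$\circ$ denotes concatenation.

Given a source $s$, fix a BFS tree $T_0$ rooted at $s$, and let
$d(v)=\dist(s,v,G)$ be the \emph{depth} of $v$. Every vertex counts as its own
ancestor and descendant. We write $T_0(a)$ for the subtree rooted at $a$, and
$\pi(a,v)$ for the tree path from $a$ to a descendant $v$. For $a\ne s$, the tree
edge from the parent of $a$ to $a$ is $e_a$. An \emph{interval} is a finite set
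of consecutive integers, and $[x,y)=\{i\in\mathbb Z\mid x\le i<y\}$.

\runin{Structures and protected edges.}
An edge $e\in E$ is \emph{protected} in $H\subseteq G$ with respect to $s$ if
$\dist(s,v,H\setminus\{e\})=\dist(s,v,G\setminus\{e\})$ for all $v\in V$.

\begin{definition}[\cite{PP15}]\label{def:main}
A $(b,r)$ \FTMBFS\ structure for a set of sources $S$ is a subgraph $H$ together
with a set $E'\subseteq E(H)$ of reinforced edges, such that $|E'|\le r$,
$|E(H)\setminus E'|\le b$, and every $e\in E\setminus E'$ is protected with
respect to every $s\in S$. For $|S|=1$ it is called a $(b,r)$ \FTBFS\ structure.
\end{definition}

For a real $r\ge0$, let $b_\sigma(n,r)$ be the least $b$ for which such a
structure exists for every $G$ and every $S$ of size $\sigma$. This function is
nonincreasing in $r$.

Fix $s$. A set of edges \emph{serves} $v\ne s$ \emph{against} $e$ if it contains
the last edge of some shortest $s$--$v$ path in $G\setminus\{e\}$, or if no such
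path exists. If $e\notin\pi(s,v)$, then $\{e_v\}$ serves $v$ against $e$.

\begin{observation}[\cite{PP13,PP15}]\label{obs:last}
If $E(H)$ serves every $v\neq s$ against $e$, then $e$ is protected.
\end{observation}
\begin{proof}
Use induction on $t=\dist(s,v,G\setminus\{e\})$, for finite $t$. If $t>0$, then
$H\setminus\{e\}$ has an edge $(u,v)$ with $\dist(s,u,G\setminus\{e\})=t-1$, and
by induction it also has an $s$--$u$ path of length $t-1$.
\end{proof}

\section{Algorithm}

This section describes the single source construction. Its analysis, in the next
section, gives the following.

\begin{theorem}\label{thm:upper}
For every $n$-vertex graph $G$, source $s$ and budget $\sqrt n\le r\le n$, a
$(b,r)$ \FTBFS\ structure with $b=O\bigl(\frac{n^2}{r}\log\frac{2r^2}{n}\bigr)$
can be computed deterministically in polynomial time. So can an $(O(n^{3/2}),0)$
structure. Both statements also hold for directed graphs in which every vertex
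is reachable from $s$.
\end{theorem}

The algorithm has an integer parameter $K\ge1$.

\subsection{Phase (S0): Preprocessing}

For a vertex $a$, an integer $i$ and an interval $J$, let
\[
V(a,i)=\{y\in T_0(a)\mid d(y)=i\}\qquad\text{and}\qquad
N(a,J)=\sum_{i\in J}|V(a,i)|.
\]

\runin{Wide and narrow vertices.}
A vertex $a$ is \emph{wide} if $N(a,[d(a),d(a)+h))>Kh$ for some integer
$h\ge K$. Otherwise it is \emph{narrow}.

\runin{Crowded depths and cells.}
A depth $i$ is \emph{crowded} for $a$ if $N(a,J)>24K|J|$ for some interval
$J\ni i$. A depth that is crowded for $a$ is crowded for all ancestors of $a$. A
\emph{cell} is a pair $(c,i)$ such that $V(c,i)\ne\emptyset$, the depth $i$ is
not crowded for $c$, and $i$ is crowded for every proper ancestor of $c$. If
$(c,i)$ and $(c',i)$ are distinct cells, then neither of $c,c'$ is an ancestor of
the other. Hence the sets $V(c,i)$ of distinct cells are disjoint, and
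\begin{equation}\label{eq:cells}
\sum_{\text{cells }(c,i)}|V(c,i)|\le n .
\end{equation}

\runin{Pair classification.}
A \emph{pair} $\pair{v,a}$ consists of a vertex $v$ and a narrow ancestor
$a\ne s$ of $v$. It is \emph{near} if $d(v)-d(a)\le K$, and \emph{far}
otherwise. The \emph{window} of a far pair is the interval
\[
W(v,a)=\Bigl[\frac{d(a)+d(v)}{2},\ d(v)\Bigr).
\]
For each $i\in W(v,a)$ that is not crowded for $a$, let $c_i$ be the highest
ancestor of $a$ for which $i$ is not crowded. Then $(c_i,i)$ is a cell, since
$V(c_i,i)$ contains a vertex of $\pi(a,v)$. These cells are the
\emph{candidates} of $\pair{v,a}$. Lemma~\ref{lem:candidates} shows that there is
always at least one.

\subsection{The main construction}

Start with $H=T_0$, and reinforce the set $E'=\{e_a\mid a\ne s\text{ is wide}\}$.

\runin{Phase (S1): Handling the near pairs.}
For every near pair $\pair{v,a}$, add to $H$ the last edge of a shortest
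$s$--$v$ path in $G\setminus\{e_a\}$, if there is one.

\runin{Phase (S2): Handling the far pairs.}
In this phase cells are assigned to vertices. The \emph{load} of a cell is the
number of vertices to which it has been assigned so far. A far pair $\pair{v,a}$
is \emph{covered} if $v$ has been assigned a cell $(c,i)$ with
$d(c)\le d(a)\le i$.

\runin{Sub-Phase (S2.1): Assigning cells.}
Scan all far pairs $\pair{v,a}$ in nonincreasing order of $d(a)$. If the current
pair is not covered, assign to $v$ a candidate of $\pair{v,a}$ of minimum load.
This covers the pair.

\runin{Sub-Phase (S2.2): Adding edges.}
For every $v$ and every cell $(c,i)$ assigned to it, let
\[
F(v,c,i)=\{e_u\mid u\in\pi(c,v),\ u\ne s,\ d(u)\le i\}.
\]
For every $y\in V(c,i)\cup\{s\}$ from which $v$ is reachable in
$G\setminus F(v,c,i)$, choose a shortest $y$--$v$ path $P_y$ in that graph, and
add its last edge to $H$.

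\section{Analysis}

\subsection{Size Bound}

We first show that a far pair has many candidates, and then that their total
load is small.

\begin{lemma}\label{lem:candidates}
A far pair $\pair{v,a}$ with $h=d(v)-d(a)$ has at least $h/6$ candidates.
\end{lemma}
\begin{proof}
As $h>K\ge1$, the window has $\lfloor h/2\rfloor\ge h/3$ elements. For each $i$
in the window that is crowded for $a$, choose an interval $J_i\ni i$ with
$N(a,J_i)>24K|J_i|$. We may delete from $J_i$ the integers smaller than $d(a)$.
If $|J_i|\ge h$, then $J_i\subseteq[d(a),d(a)+2|J_i|)$, and since $a$ is narrow,
$N(a,J_i)\le2K|J_i|$, a contradiction. So $|J_i|<h$, and $J_i$ is contained in
$J^*=[d(a),d(a)+2h)$.

Take a minimal subfamily $\mathcal J$ of the intervals $J_i$ with the same union.
No integer lies in three members of $\mathcal J$. Hence the number of crowded
depths in the window is at most
\[
\sum_{J\in\mathcal J}|J|\ \le\ \frac{2N(a,J^*)}{24K}\ \le\ \frac{4Kh}{24K}\ =\ \frac h6 .
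\]
Each remaining depth of the window gives a different candidate.
\end{proof}

\begin{lemma}\label{lem:load}
The load of a cell never exceeds $288K+1$.
\end{lemma}
\begin{proof}
Consider the moment at which the scan reaches an uncovered pair $\pair{v,a}$. Let
$h=d(v)-d(a)$ and $J^*=[d(a),d(a)+2h)$. Among the candidates of $\pair{v,a}$, let
$(c^*,i^*)$ be one with $c^*$ closest to $s$. Since $i^*\in J^*$ is not crowded
for $c^*$,
\begin{equation}\label{eq:mass}
N(c^*,J^*)\le48Kh .
\end{equation}
Suppose that a candidate $(c_i,i)$ of $\pair{v,a}$ was assigned earlier to a
vertex $v'$, while scanning the pair $\pair{v',a'}$. Then $d(a')\ge d(a)$ and
$i\in W(v',a')$. We establish two properties of $v'$.

(Q1) \emph{The vertex $v'$ is counted in $N(c^*,J^*)$.} Both $c_i$ and $c^*$ are
ancestors of $a$, so $v'\in T_0(c_i)\subseteq T_0(c^*)$. By the definition of the
windows,
\[
d(a)\le i<d(v')\le 2i-d(a')<2d(v)-d(a)=d(a)+2h .
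\]

(Q2) \emph{No cell has been assigned to $v'$ after $(c_i,i)$.} Every pair
$\pair{v',a''}$ scanned since then satisfies
$d(c_i)\le d(a)\le d(a'')\le d(a')\le i$, so it was already covered by $(c_i,i)$.

By (Q2), each vertex holds at most one candidate of $\pair{v,a}$. By (Q1) and
Eq.~(\ref{eq:mass}), the total load of the candidates is therefore at most
$48Kh$. By Lemma~\ref{lem:candidates}, the chosen candidate has load at most
$288K$ before it is assigned to $v$.
\end{proof}

\begin{lemma}\label{lem:size}
$|E(H)|\le581Kn$.
\end{lemma}
\begin{proof}
The tree has fewer than $n$ edges, and Phase (S1) adds at most $(K+1)n$. Each
assignment of a cell $(c,i)$ adds at most $|V(c,i)|+1\le2|V(c,i)|$ edges. By
Lemma~\ref{lem:load} and Eq.~(\ref{eq:cells}), Phase (S2) adds at most
$2(288K+1)n$ edges.
\end{proof}

\subsection{Basic Replacement Path Properties}

\begin{lemma}\label{lem:cell}
If the cell $(c,i)$ is assigned to $v$, then $E(H)$ serves $v$ against every
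$e\in F(v,c,i)$.
\end{lemma}
\begin{proof}
Write $F=F(v,c,i)$, and let $P$ be a shortest $s$--$v$ path in $G\setminus\{e\}$.
Let $y$ be the last vertex of $P$ whose depth is at most $i$. We have $d(v)>i$,
and the depth grows by at most one along an edge, so $d(y)=i$. Both endpoints of
an edge of $F$ have depth at most $i$, so $P[y,v]$ avoids $F$.

\emph{Case 1: $y\in V(c,i)$.} Then $P_y$ exists and $|P_y|\le|P[y,v]|$. The walk
$P[s,y]\circ P_y$ avoids $e$ and is no longer than $P$. It is therefore a
shortest path in $G\setminus\{e\}$, and its last edge is in $H$.

\emph{Case 2: $y\notin T_0(c)$.} Then $\pi(s,y)$ has no vertex in $T_0(c)$, so it
avoids $F$. The walk $\pi(s,y)\circ P[y,v]$ avoids $F$ and is no longer than $P$.
Hence $P_s$ exists and $|P_s|\le|P|$. So $P_s$ is a shortest path in
$G\setminus\{e\}$, and its last edge is in $H$.
\end{proof}

The next two lemmas are needed only for several sources.

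\begin{lemma}\label{lem:length}
Fix $s$, $v\neq s$ and an integer $\lambda$. The edge $e_v$ together with at most
one other edge serves $v$ against every $e\in\pi(s,v)$ with
$\dist(s,v,G\setminus\{e\})=\lambda$.
\end{lemma}
\begin{proof}
Among these edges $e$, let $e^*$ be the highest one against which $\{e_v\}$ does
not serve $v$; if there is none, we are done. Let $P$ be a shortest $s$--$v$ path
in $G\setminus\{e^*\}$. If $P$ contained a vertex $y\ne v$ of $\pi(s,v)$ below
$e^*$, then $P[s,y]\circ\pi(y,v)$ would be such a shortest path ending with
$e_v$. So $P$ has no such vertex, and it avoids all the edges of $\pi(s,v)$ from
$e^*$ downward. Since $|P|=\lambda$, its last edge is the required one.
\end{proof}

Let $\Gamma_i(v)$ be the set of vertices at distance exactly $i$ from $v$ in $G$.

\begin{lemma}\label{lem:sphere}
For every $v$ and $i\ge1$ there is a set of at most $|\Gamma_i(v)|$ edges that,
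for every source $s$, serves $v$ against all the edges of $\pi(s,v)$ other than
the last $i$.
\end{lemma}
\begin{proof}
For each $y\in\Gamma_i(v)$ fix a shortest $y$--$v$ path $R_y$ in $G$ and take its
last edge. Let $e\in\pi(s,v)$ not be among the last $i$ edges. Both endpoints of
$e$ are at distance at least $i$ from $v$, so no $R_y$ uses $e$. A shortest
$s$--$v$ path $P$ in $G\setminus\{e\}$ meets $\Gamma_i(v)$ at some vertex $y$, and
$P[s,y]\circ R_y$ is no longer than $P$.
\end{proof}

\subsection{Bounding the number of reinforced edges}

\begin{lemma}\label{lem:wide}
If $K\ge\sqrt n$, then $E'=\emptyset$. Otherwise,
$|E'|\le\frac{2n}{K}\log\frac{4n}{K^2}$.
\end{lemma}
\begin{proof}
If $h$ witnesses that $a$ is wide, then $K\le h<n/K$. This proves the first
statement. For the second, choose an integer $j\ge0$ such that $h_j=2^jK$
satisfies $h\le h_j<2h$. Then
\begin{equation}\label{eq:scale}
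N(a,[d(a),d(a)+h_j))>Kh_j/2 .
\end{equation}
For a fixed $j$, each vertex is counted on the left side for at most $h_j$
choices of $a$. Hence at most $2n/K$ vertices $a$ satisfy Eq.~(\ref{eq:scale}).
Since $2^j<2n/K^2$, there are at most $\log(4n/K^2)$ relevant values of $j$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:upper}]
Edges outside $T_0$ are protected because $T_0\subseteq H$. Consider $e_a$ for a
narrow vertex $a$, and a vertex $v\ne s$. If $v\notin T_0(a)$, then $e_v$ serves
$v$ against $e_a$. If $\pair{v,a}$ is near, then $v$ is served by Phase (S1). If
it is far, then it is covered by some cell $(c,i)$. In that case
$e_a\in F(v,c,i)$, and Lemma~\ref{lem:cell} applies. By Obs.~\ref{obs:last},
every edge outside $E'$ is protected.

Given $\sqrt n\le r\le n$, take $K=\lceil\frac{2n}{r}\log\frac{4r^2}{n}\rceil$.
Then $K\ge n/r$, so $4n/K^2\le4r^2/n$, and Lemma~\ref{lem:wide} gives
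$|E'|\le r$. Lemma~\ref{lem:size} gives the bound on $b$. The choice
$K=\lceil\sqrt n\rceil$ gives the structure without reinforcement. All steps take
polynomial time, since only intervals inside $[0,n)$ need to be examined.

Finally, Lemmas~\ref{lem:candidates}--\ref{lem:size} and \ref{lem:wide} concern
only the tree $T_0$, and the proofs of Obs.~\ref{obs:last} and
Lemma~\ref{lem:cell} never reverse an edge. So the argument applies to directed
graphs.
\end{proof}

\subsection{Multiple sources}

\begin{theorem}\label{thm:uppermulti}
For $1\le\sigma\le n$ and $1\le r\le n$, we have
$b_\sigma(n,r)=O(\Phi_\sigma(n,r))$.
\end{theorem}
\begin{proof}
For the third term of $\Phi_\sigma$, apply Thm.~\ref{thm:upper} to each source
with budget $r/\sigma$, and take the union. (If $r/\sigma<\sqrt n$, this gives
$O(\sigma n^{3/2})=O(\sigma^2n^2/r)$ edges.)

For the other two terms, fix an integer $K\ge1$ and start with the union $H$ of
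the $\sigma$ BFS trees. By Obs.~\ref{obs:last}, it suffices to serve each $v$,
for each $s\in S$, against the unreinforced edges of $\pi(s,v)$. Call $v$
\emph{dense} if more than $\sigma K^2$ vertices lie within distance $K$ of it.

If $v$ is not dense, then $|\Gamma_i(v)|\le\sigma K$ for some $1\le i\le K$. Add
the edges of Lemma~\ref{lem:sphere}. For each source, add also one edge for each
of the last $K$ edges of $\pi(s,v)$. This costs at most $2\sigma K$ edges.

Suppose that there are dense vertices, so that $K<n/(\sigma K)$. Let $C$ be a
maximal set of dense vertices at pairwise distances greater than $2K$. Their
balls of radius $K$ are disjoint, so $|C|\le n/(\sigma K^2)$. Let
$h=\lceil n/(\sigma K)\rceil$. For every $s\in S$ and $c\in C$, reinforce the
last $h+2K\le4n/(\sigma K)$ edges of $\pi(s,c)$, or all of its edges if there are
fewer. In total, at most $4n^2/(\sigma K^3)$ edges are reinforced.

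Let $v$ be dense. For some $1\le i\le h$ we have
$|\Gamma_i(v)|\le n/h\le\sigma K$, and we add the edges of
Lemma~\ref{lem:sphere}. It remains to consider, for each $s$, the unreinforced
edges $e$ among the last $h$ edges of $\pi(s,v)$. Fix a path $R$ of length at
most $2K$ from some $c\in C$ to $v$. Both endpoints of $e$ are within distance
$h+2K$ of $c$. As $e$ is not reinforced, it follows that $e\notin\pi(s,c)$. At
most $2K$ of these edges $e$ lie on $R$, and we add one edge for each. For the
others, the walk $\pi(s,c)\circ R$ shows that
\[
\dist(s,v,G)\le\dist(s,v,G\setminus\{e\})\le\dist(s,v,G)+4K ,
\]
so by Lemma~\ref{lem:length}, $4K+1$ more edges suffice for this source.

Altogether $|E(H)|\le9\sigma Kn$. Taking $K=\lceil(4n^2/(\sigma r))^{1/3}\rceil$
gives the second term of $\Phi_\sigma$. Taking $K=\lceil\sqrt{n/\sigma}\rceil$
leaves no dense vertex and gives the first term, which is the bound of
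\cite{PP13}.
\end{proof}

\section{Lower Bound}

We begin with one source. The next theorem, Thm.~\ref{thm:upper} and the
monotonicity of $b_1(n,r)$ in $r$ together prove Thm.~\ref{thm:single}.

\begin{theorem}\label{thm:lower}
Fix $\delta\in(0,1)$. For all sufficiently large $n$ and all
$\sqrt n\le r\le(1-\delta)n$, we have
$b_1(n,r)=\Omega\bigl(\frac{n^2}{r}\log\frac{2r^2}{n}\bigr)$.
\end{theorem}

\runin{The skeleton.}
Let $k,L,\ell$ be positive integers, and set $q=kL$ and $m=2^{L-1}$. The
\emph{skeleton} is a rooted tree built in stages $0,\dots,L-1$. Stage $0$ is one
path starting at the root. For $i<L-1$, two paths of stage $i+1$ start at the
lower end of each path of stage $i$. A path of stage $i$ consists of $k$
consecutive \emph{segments}, each with $2^{L-1-i}\ell$ edges.

The skeleton has $m$ leaves, all of depth $D=k\ell(2^L-1)$. The path from the
root to a leaf $t$ consists of $q$ segments, denoted $g(t,1),\dots,g(t,q)$ from
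top to bottom. For a segment $g$, let $m_g$ be the number of leaves below it, and
let $d_g$ be the depth of its top vertex.

\begin{observation}\label{obs:skeleton}
(a) $|g|=m_g\ell$ and $\sum_gm_g=qm$, so the skeleton has $qm\ell$ edges.\\
(b) $D-d_g+1\le2km_g\ell$.\\
(c) $q^2m\le k^28^{L-1}$.
\end{observation}
\begin{proof}
A segment of stage $i$ has $m_g=2^{L-1-i}$, and each leaf lies below $q$
segments. This gives (a). Summing the lengths of stages $i,\dots,L-1$ gives
$D-d_g\le k\ell(2m_g-1)$, and hence (b). Part (c) follows from $L\le2^{L-1}$.
\end{proof}

\runin{The graph.}
Let $T^+$ be a tree that contains the skeleton and has the same root $s$. Suppose
that every segment $g$ has a \emph{port} $y_g\in T^+$, by which we mean a
descendant of the top vertex of $g$, of depth $D$, whose path from $s$ uses no
edge of $g$. A port can always be provided by attaching to the top of $g$ a new
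path of length $D-d_g$, called a \emph{wire}.

The graph $G$ is obtained from $T^+$ as follows. For every skeleton leaf $t$ and
every $1\le j\le q$, add a new path of length $q+1-j$ from $y_{g(t,j)}$ to a new
vertex $z_{t,j}$. This path is the \emph{tail} $(t,j)$. For every $t$, add a set
$X_t$ of $\xi$ new vertices, and join each of them to all of
$z_{t,1},\dots,z_{t,q}$. If there are fewer than $n$ vertices, attach the missing
ones to $s$ as leaves.

\begin{claim}\label{cl:forced}
Let $e\in g(t,j)$ and $x\in X_t$. Every shortest $s$--$x$ path in
$G\setminus\{e\}$ ends with the edge $(z_{t,j},x)$.
\end{claim}
\begin{proof}
The path through $y_{g(t,j)}$ and the tail $(t,j)$ avoids $e$ and has length
$\lambda=D+q+2-j$. A path from $s$ cannot enter a tail before visiting a port.
So in $G$, every port is at distance $D$ from $s$, and every $z_{t',j'}$ is at
distance more than $D$.

Let $A$ consist of the vertices of $T^+$ below $e$ and, for every skeleton leaf
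$t'$ below $e$, of the set $X_{t'}$ and the vertices of the tails $(t',j')$ with
$j'>j$. The ports of these tails lie below $e$, and their other vertices have no
neighbor outside $A$. Let $P$ be a simple $s$--$x$ path avoiding $e$, and let $w$
be its first vertex in $A$. There are two cases.

\emph{Case 1: $w\in T^+$.} Since $P$ avoids $e$, the vertex $w$ is the port of a
tail $(t',j')$ that is not contained in $A$, and $P$ has traversed this tail from
$z_{t',j'}$ to $w$. The top of $g(t',j')$ is an ancestor of $w$. If $j'>j$, this
ancestor would lie below $e$, and so would $t'$, putting the tail inside $A$.
Hence $j'\le j$, and $|P|>|P[s,w]|\ge(D+1)+(q+1-j')\ge\lambda$.

\emph{Case 2: $w\in X_{t'}$.} The vertex preceding $w$ is $z_{t',j'}$ for some
$j'\le j$. As $X_{t'}\subseteq A$, the path $P$ reached it along its tail. So
$|P[s,w]|\ge D+q+2-j'\ge\lambda$, and $|P|=\lambda$ forces $j'=j$ and $w=x$.
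\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:lower}]
Consider a $(b,r)$ \FTBFS\ structure $H$ for $G$. Call $(t,j)$ \emph{exposed} if
$g(t,j)$ has an unreinforced edge. A fully reinforced segment $g$ uses $m_g\ell$
edges of the budget and accounts for $m_g$ pairs $(t,j)$. So at least
$qm-r/\ell$ pairs are exposed. By Cl.~\ref{cl:forced}, for each of them $H$
contains all the $\xi$ edges between $z_{t,j}$ and $X_t$. Therefore
\begin{equation}\label{eq:count}
b\ \ge\ \xi\,(qm-r/\ell)-r .
\end{equation}

\emph{Case 1: $\sqrt n\le r\le n/80$.} Give every segment a wire, and set
\[
k=\Bigl\lfloor\frac{n}{80r}\Bigr\rfloor,\qquad
L=1+\Bigl\lfloor\log_8\frac{r^2}{n}\Bigr\rfloor,\qquad
\ell=\Bigl\lceil\frac{2r}{qm}\Bigr\rceil,\qquad
\xi=\Bigl\lfloor\frac{n}{2m}\Bigr\rfloor .
\]
By Obs.~\ref{obs:skeleton}, $q^2m\le n/6400$, and the number of vertices in the
skeleton, the wires and the tails is at most
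\[
1+(1+2k)qm\ell+q^2m\ \le\ 1+3k(2r+qm)+q^2m\ \le\ 6kr+5q^2m\ \le\ n/2 .
\]
So the construction fits in $n$ vertices. Since $\xi\ge n/(4m)$ and
$r/\ell\le qm/2$, Eq.~(\ref{eq:count}) gives $b\ge qn/8-r\ge kLn/10$, as
required.

\emph{Case 2: $n/80<r\le(1-\delta)n$.} Here we need $b=\Omega(n\log n)$. Set
\[
k=1,\qquad L=\bigl\lfloor\tfrac12\log n\bigr\rfloor,\qquad
\ell=\Bigl\lceil\frac{(1-\delta/2)n}{qm}\Bigr\rceil,\qquad
\xi=\Bigl\lfloor\frac{\delta n}{4m}\Bigr\rfloor .
\]
Only the segment of stage $0$ receives a wire. Every other segment has a sibling
with the same top vertex, and we take a skeleton leaf below that sibling as its
port. The wire and the tails have $o(n)$ vertices, so the construction uses at
most $(1-\delta/4)n+o(n)\le n$ vertices. As $1-\delta\le(1-\delta/2)^2$, we have
$r/\ell\le(1-\delta/2)qm$. Eq.~(\ref{eq:count}) now gives
$b\ge\xi qm\delta/2-n=\Omega(\delta^2n\log n)$ for large $n$.
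\end{proof}

\paragraph{Multiple Sources.}
In Case 1 above, it is the total length of the wires that limits $k$. With
several sources, many skeletons can use the same wires. The following theorem and
Thm.~\ref{thm:uppermulti} prove Thm.~\ref{thm:multi}.

\begin{theorem}\label{thm:lowermulti}
Let $1\le\sigma\le n/6400$ and $1\le r\le n/80$. Then
$b_\sigma(n,r)\ge\Phi_\sigma(n,r)/2^{O(\sqrt{\log2\sigma})}$. If
$r\ge\sigma^4\sqrt n$, then $b_\sigma(n,r)=\Omega(\Phi_\sigma(n,r))$.
\end{theorem}

Let $Q,\kappa,k,L$ be positive integers such that $p=Q^\kappa$ satisfies
\begin{equation}\label{eq:params}
2^{\kappa-1}\le p\le\sigma,\qquad
\frac{2^\kappa kr}{p}\le\frac n{40},\qquad
Z:=\sigma p\kappa Q^2k^28^{L-1}\le\frac n{40}.
\end{equation}
Keep $q=kL$ and $m=2^{L-1}$, and set
\[
\sigma'=p\lfloor\sigma/p\rfloor\ge\sigma/2,\qquad
\ell=\Bigl\lceil\frac{2r}{\sigma'pqm}\Bigr\rceil,\qquad
M=2q\kappa Q^2,\qquad U=\{1,\dots,Q\}^\kappa .
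\]
We write $\|\cdot\|$ for the Euclidean norm. For every $c\in U$ and every
skeleton leaf $t$, the graph $G$ has a set $X_{c,t}$ of
$\xi=\lfloor n/(2pm)\rfloor$ vertices. In addition it has $\sigma'/p$ disjoint
\emph{blocks}. Each block consists of the following parts.
\begin{itemize}
\item A source $s_a$ for each $a\in U$. For each $c\in U$, a copy $S_{a,c}$ of
the skeleton is rooted at $s_a$. The copies are otherwise disjoint.
\item For each $w\in U+U$ and each segment $g$ of the skeleton, a wire $R_{w,g}$.
This is a path of length $D-d_g$ on new vertices.
\item For all $a,c,g$, a \emph{connector} from the top of $g$ in $S_{a,c}$ to the
first vertex of $R_{a+c,g}$. This is a new path of length $M+q\|a-c\|^2$.
\item For all $a,c,t,j$, a tail from the last vertex of $R_{a+c,g(t,j)}$ to a new
vertex $z_{a,c,t,j}$. This is a new path of length $M+q\|a-c\|^2+q-j$. The vertex
$z_{a,c,t,j}$ is joined to all of $X_{c,t}$.
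\end{itemize}

\begin{observation}
The blocks have at most $n/2$ vertices in total.
\end{observation}
\begin{proof}
We use Obs.~\ref{obs:skeleton} and the inequality
$\sigma'pqm\ell\le2r+\sigma pqm$. The skeleton copies have
$\sigma'+\sigma'pqm\ell\le2r+2Z$ vertices. Since $|U+U|\le2^\kappa p$, the wires
have at most $2^\kappa\sigma'\cdot2kqm\ell\le4\cdot2^\kappa kr/p+4Z$ vertices.
There are at most $2\sigma pqm$ connectors and tails, each of length at most
$2M$, and they contribute at most $8Z$ vertices. By Eq.~(\ref{eq:params}) and
$r\le n/80$, the sum is at most $n/2$.
\end{proof}

Complete $G$ to $n$ vertices by attaching leaves to a source, and choose
$\sigma-\sigma'$ further sources arbitrarily.

\begin{claim}\label{cl:forcedmulti}
Fix a block, an edge $e$ of the segment $g(t,j)$ in $S_{a,c}$, and
$x\in X_{c,t}$. Every shortest $s_a$--$x$ path in $G\setminus\{e\}$ ends with the
edge $(z_{a,c,t,j},x)$.
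\end{claim}
\begin{proof}
Follow $S_{a,c}$ to the top of $g(t,j)$, and then take the connector, the wire
and the tail to $z_{a,c,t,j}$. This gives an $s_a$--$x$ path that avoids $e$, of
length
\[
\lambda=D+2M+2q\|a-c\|^2+q-j+1<D+3M ,
\]
where we used $\|a-c\|^2\le\kappa(Q-1)^2$. Let $P$ be a shortest $s_a$--$x$ path
in $G\setminus\{e\}$.

Give every vertex a label. In a skeleton copy the label is the depth. On a
connector of $g$ it is $d_g$. Along a wire of $g$ it grows from $d_g$ to $D$ in
unit steps. On the tails and the sets $X_{c',t'}$ it is $D$. The label changes
only along skeleton edges and wire edges, and by one, so $P$ has at least $D$
such edges. Also, $P$ uses at least one connector and at least one tail, and it
traverses completely each one that it uses. Each has length at least $M$. As
$|P|<D+3M$, the path $P$ uses exactly one connector and one tail.

Consequently, $P$ descends in some $S_{a,c'}$ to the top of a segment $g'$. It
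then follows the connector, the wire $R_{a+c',g'}$, and a tail of the same block.
After that it uses only edges of the complete bipartite graph that contains $x$.
So the tail ends at a vertex $z_{a',c,t,j'}$ with $a'+c=a+c'$ and $g'=g(t,j')$.
Put $\Delta=c'-c=a'-a$. By the parallelogram law,
\[
\|a-c'\|^2+\|a'-c\|^2=2\|a-c\|^2+2\|\Delta\|^2 .
\]
Hence $|P|\ge\lambda+2q\|\Delta\|^2+j-j'$, with equality only if $x$ directly
follows $z_{a',c,t,j'}$. Since $|P|\le\lambda$ and $j'-j<q$, we get $\Delta=0$.
Thus $P$ descends in $S_{a,c}$ itself, and since it avoids $e$, we have
$j'\le j$. So $j'=j$ and equality holds.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:lowermulti}]
There are $\sigma'pqm$ tails, one for each skeleton copy and each pair $(t,j)$.
As before, at most $r/\ell\le\sigma'pqm/2$ of them correspond to fully reinforced
segments. By Cl.~\ref{cl:forcedmulti}, each of the others forces its own
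$\xi\ge n/(4pm)$ edges into the structure. So whenever Eq.~(\ref{eq:params})
holds,
\begin{equation}\label{eq:multi}
b_\sigma(n,r)\ \ge\ \sigma'qn/8-r\ \ge\ \sigma kLn/20 .
\end{equation}

\emph{Case 1: $r\ge\sigma^4\sqrt n$.} Let $Y=r^2/(\sigma^6n)\ge\sigma^2$, and take
\[
\kappa=1,\qquad Q=p=\sigma,\qquad
k=\Bigl\lfloor\frac{\sigma n}{80r}\Bigr\rfloor,\qquad L=1+\lfloor\log_8Y\rfloor .
\]
Then $Z\le\sigma^4k^2Y\le n/6400$, and Eq.~(\ref{eq:params}) holds. Since
$r^2/(\sigma^2n)=\sigma^4Y\le Y^3$, the bound in Eq.~(\ref{eq:multi}) is at least
a constant times the third term of $\Phi_\sigma$.

\emph{Case 2: $\sqrt{\sigma n}\le r\le\sigma^4\sqrt n$.} Let
$\rho=\min\{\sigma,(r^2/(\sigma n))^{1/3}\}\ge1$. If $\rho<2$, take $\kappa=Q=1$.
Otherwise take $\kappa=\lfloor\sqrt{\log\rho}\rfloor$ and $Q=2^\kappa$. In both
cases,
\[
Q\le2^\kappa,\qquad \rho/2^{2\kappa+1}\le p\le\rho,\qquad \kappa2^\kappa\le2p .
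\]
Take $L=1$ and $k=\lfloor pn/(40\kappa2^\kappa r)\rfloor\ge1$. Then
$Z\le\sigma p^3n^2/(1600r^2)\le n/1600$, and Eq.~(\ref{eq:params}) holds. By
Eq.~(\ref{eq:multi}),
\[
b_\sigma(n,r)\ \ge\ 2^{-O(\kappa)}\,\frac{\rho\sigma n^2}{r}
\ =\ 2^{-O(\kappa)}\min\Bigl\{\frac{\sigma^2n^2}{r},\
\frac{\sigma^{2/3}n^{5/3}}{r^{1/3}}\Bigr\}.
\]
This suffices, because $\kappa\le\sqrt{\log2\sigma}$ and the logarithm in
$\Phi_\sigma$ is at most $\log(2+\sigma^6)$ in this range.

\emph{Case 3: $r<\sqrt{\sigma n}$.} Since $\sqrt{\sigma n}\le n/80$, we may apply
Case 2 to the budget $\sqrt{\sigma n}$, for which $\rho=1$. By monotonicity,
$b_\sigma(n,r)=\Omega(\sigma^{1/2}n^{3/2})$.
\end{proof}

\end{document}
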